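# A Higman embedding theorem with linear extrinsic diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated recursively presented group embeds in a finitely presented group in whose Cayley complex each loop of length $n$ bounds a disc of extrinsic diameter $O(n)$. One group serves for all of these embeddings. Its word problem is unsolvable, and its intrinsic diameter function eventually exceeds every computable function. This answers a question of Bridson and Riley, whose examples separate the two diameters by polynomial factors. Along the way, we convert the $S$-graphs of Chornomaz and Wagner into finite presentations in which the diameter of a filling depends on the space of a computation but not on its length.

## 1. Introduction

Among the filling invariants considered by Gromov [Gr, Chapter 5] is the diameter of a disc spanning a loop. For a null word in a finitely presented group, the disc is a van Kampen diagram, and its diameter can be read in two ways. The *intrinsic* diameter uses the path metric of the diagram's 1-skeleton. The *extrinsic* diameter uses the metric of the Cayley graph to which that 1-skeleton maps. The second never exceeds the first, and the two differ when a large diagram is crumpled into a small ball.

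The earlier results closest to this paper are the following.

- In 1991, Cohen [Co] and Gersten [Ge] bounded the Dehn function by a double exponential of the intrinsic diameter function. Hence the word problem is solvable exactly when the intrinsic diameter function has a computable bound.
- In 2002, Sapir, Birget, and Rips [SBR] used $S$-machines to realize many intrinsic diameter functions, among them $n^{3\alpha/4}$ for every sufficiently computable $\alpha\ge4$.
- In 2009, Bridson and Riley [BR] gave the first groups for which the two diameter functions are inequivalent. In their examples the intrinsic diameter exceeds the extrinsic one by any prescribed polynomial factor. They asked how to construct a finite presentation with polynomially bounded extrinsic diameter and at least exponential intrinsic diameter.

Some terminology is needed to state the answer. Fix a finite presentation. The intrinsic (respectively extrinsic) diameter of a null word is the least intrinsic (respectively extrinsic) diameter of a van Kampen diagram for it. Maximizing over null words of length at most $n$ defines $\mathrm{IDiam}(n)$ and $\mathrm{EDiam}(n)$. The Dehn function $\delta(n)$ is defined from area in the same way.

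Write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$ and all $n$. Up to the resulting equivalence, the three functions depend only on the group (see [BR] for the two diameters).

Call a finitely presented group *universal* if it contains a copy of every finitely generated recursively presented group. Universal groups exist by Higman's theorem [Hi].

**Theorem 1.1.** *Let $V$ be a universal finitely presented group. There is an injective endomorphism $\sigma$ of $V$ such that the ascending HNN-extension*
$$G=\langle V,t\mid t^{-1}vt=\sigma(v),\ v\in V\rangle$$
*satisfies $\mathrm{EDiam}_G(n)\preceq n$.*

The intrinsic diameter function of $G$ outgrows every computable function (Theorem 2.2). As far as we know, the polynomial gaps of [BR] were the largest previously available.

The proof passes through a relative statement, in which area is controlled as well.

**Theorem 1.2.** *Let $H$ be a finitely presented group, $V$ a universal finitely presented group, and $\varepsilon>0$. There is an embedding $H\to V$ under which every null word of $H$ of length $n\ge1$ becomes a word bounding a diagram of extrinsic diameter $O(n)$ and area $O\big(n^{3+\varepsilon}(\delta_H(n)+n)\big)$.*

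The mechanism is as follows. Every word $w$ is given its own image of $H$, called its *shadow*, with generators of length $O(|w|)$. Both the relations of the shadow and the equality of $w$ with its shadow can be verified within radius $O(|w|)$. If $w=1$ in $H$, then the shadow is made trivial. A diagram for $w$ of any size, drawn in the shadow, then stays within distance $O(|w|)$ of a single vertex. The relations that kill the shadows create new loops which are hard to fill. In Theorem 1.1 the stable letter carries these loops back into the subgroup that has shadows.

Two things connect the proof with Chornomaz and Wagner [CW].

- The first is their emulation of Turing machines by $S$-graphs, which is used to verify relations. Its space bound controls diameter, and its quasilinear time bound gives the exponent in Theorem 1.2. Theorem 1.1 needs only the space bound, which the slower emulation of [SBR] also has.
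- The second is a resemblance to the principle behind their counters: a large object should be held in an economical encoding on which the necessary operations remain cheap. Their counters hold $N$ in size $N^{1/d}$. Here the stable letter produces words of exponential length, and these are held in size $O(n)$. Without this step the argument gives only an exponential bound.

Other ideas also have precedents. Collapsing an auxiliary group when a given word is trivial goes back to Adian and Rabin (see [Ra]). Ascending HNN-extensions of a universal group were used by Baumslag, Dyer, and Miller [BDM] to build acyclic groups. Section 4 combines the coding of configurations by conjugates of a letter [AC] with the way finitely many triangles imply infinitely many relations in Bestvina–Brady groups [DL, Le]. The encoding of Section 6 is a straight-line program, as used for iterated automorphisms in [Sc].

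Section 2 collects consequences of Theorem 1.1. The rest of the paper has two parts. Sections 3–5 turn $S$-graphs into finite presentations. Sections 6–8 construct the encoding and the shadows and prove the two theorems.

Throughout, $F(A)$ is the free group on $A$, $A^*$ is the set of positive words, and $\varnothing$ is the empty word. Implied constants may depend on fixed presentations, machines, and $\varepsilon$, but never on a varying word or index.

## 2. Implications of Theorem 1.1

Since $V$ embeds in $G$, a linear bound on extrinsic diameter places no restriction on subgroups.

**Corollary 2.1.** *A finitely generated group embeds in a finitely presented group with linear extrinsic diameter function if and only if it is recursively presented.*

The next statement answers the question of Bridson and Riley. It also shows that the theorem of Cohen and Gersten has no extrinsic analogue, whatever computable function replaces the double exponential.

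**Theorem 2.2.** *The group $G$ of Theorem 1.1 has unsolvable word problem. For every computable function $f$, one has $\mathrm{IDiam}_G(n)>f(n)$ for all sufficiently large $n$.*

*Proof.* Let $S$ be the set of integers $N=2^e(2m+1)$ such that the $e$-th Turing machine halts on input $N$. Put
$$H_S=\langle a,b\mid [a,b^{-N}ab^N]=1,\ N\in S\rangle.$$
This is the semidirect product of a right-angled Artin group with vertex set $\mathbb Z$ and the shift. So for $N\ge1$, the commutator $[a,b^{-N}ab^N]$ is trivial exactly when $N\in S$. Embed $H_S$ in $G$. The commutator becomes a computable word $w_N$ of length at most $cN$, for some integer $c$.

Let $f$ be computable and, without loss of generality, non-decreasing. It is decidable whether a given word has a diagram of a given area. So there is a machine, with index $e$ say, that halts on $N$ exactly when $w_N$ has no diagram of area at most $f(N)$.

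Let $N=2^e(2m+1)$. If $w_N$ had such a diagram, then $N\in S$, so the machine would halt on $N$, a contradiction. Hence the machine does halt. Thus $w_N$ is a null word of area greater than $f(N)$.

These $N$ form an arithmetic progression, so $\delta_G(n)>f(\lfloor n/2c\rfloor)$ for all large $n$. As $f$ is arbitrary, $\delta_G$ eventually exceeds every computable function. In particular, the word problem is unsolvable. By [Co, Ge] there is a constant $C$ with
$$\delta_G(n)\le C^{\,C^{\,\mathrm{IDiam}_G(n)+n}},$$
and the claim about $\mathrm{IDiam}_G$ follows. ∎

Bridson and Riley [BR] prove that the two diameter functions of the universal cover of a closed Riemannian manifold are equivalent to those of its fundamental group. Every finitely presented group is the fundamental group of a closed manifold of any given dimension at least 4. This gives a Riemannian version.

**Corollary 2.3.** *In each dimension at least 4 there is a closed Riemannian manifold whose universal cover has linear extrinsic diameter function, while its intrinsic diameter function eventually exceeds every computable function.*

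An ascending HNN-extension of a group of type $F_\infty$ is again of type $F_\infty$. So if $V$ is the universal group of type $F_\infty$ announced in [OAI], then $G$ has type $F_\infty$ too. That preprint is not used elsewhere.

The proof depends on universality, and so does not establish the following.

**Conjecture 2.4.** Every finitely generated group with solvable word problem embeds in a finitely presented group with solvable word problem and linear extrinsic diameter function.

## 3. Confined homotopies and S-graphs

**Definition 3.1** (Confined homotopy)**.** Fix a finite presentation. Let $Z_r$ be the subcomplex of its Cayley complex consisting of the cells all of whose vertices lie within distance $r$ of $1$. A word is identified with the path it labels from $1$. Write $u\simeq_r u'$ if $u$ and $u'$ lie in $Z_r$ and are homotopic there relative to their endpoints. The *cost* of such a homotopy is the number of times it crosses a 2-cell.

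By van Kampen's lemma, if $w\simeq_r\varnothing$ at cost $A$, then $w$ has a diagram of area at most $A$ with image in $Z_r$. Its extrinsic diameter is at most $2r$. Three elementary facts will be used repeatedly.

- **(H1)** Suppose $u\simeq_r u'$, the word $w_1$ represents an element of length at most $\ell$, and the path $w_1uw_2$ lies in $Z_{r'}$. Then $w_1uw_2\simeq_{\max(r+\ell,\,r')}w_1u'w_2$ at the same cost.
- **(H2)** Suppose $u$ can be transformed into $u'$ through words of length at most $L$, using free reductions, their inverses, and $A$ applications of relations. Then $u\simeq_{L+O(1)}u'$ at cost $A$.
- **(H3)** Given a homomorphism between finitely presented groups, replace each generator by a word for its image. This turns a homotopy in $Z_r$ of cost $A$ into one in $Z_{O(r+1)}$ of cost $O(A)$.

**Definition 3.2** ($S$-graph [CW])**.** An $S$-graph has a finite set of states and finitely many tapes, with finite alphabets $A_1,\dots,A_N$. Put $K_0=F(A_1)\times\dots\times F(A_N)$. A *configuration* is a pair $(s,x)$, where $s$ is a state and $x\in K_0$.

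There are finitely many edges. An edge from $s$ to $s'$ carries elements $l,r\in K_0$, a set $I$ of *guarded* tapes, and an element $x_0\in K_0$ supported on $I$. It applies to $(s,x)$ when $x$ agrees with $x_0$ on $I$, and the result is $(s',lxr)$. Every edge has an inverse edge, so being joined by a computation is an equivalence relation on configurations.

Let $p_I$ be the endomorphism of $K_0$ that erases the coordinates in $I$. Since $x_0$ commutes with the image of $p_I$, the steps made by an edge are exactly
$$\big(s,\ x_0\,p_I(x)\big)\longrightarrow\big(s',\ lx_0r\cdot r^{-1}p_I(x)\,r\big),\qquad x\in K_0.\tag{3.1}$$

The emulation theorem is needed only for linear time.

**Theorem 3.3** ([CW, Theorems 1.1 and 3.4])**.** *Let $L\subseteq\Delta^*$ be accepted in linear time by a multi-tape non-deterministic Turing machine, and let $\varepsilon>0$. There is an $S$-graph, with states $s_0,s_1$ and an input tape whose alphabet contains $\Delta$, with the following property. For $\rho\in F(\Delta)$, let $\mathrm{in}(\rho)\in K_0$ have $\rho$ on the input tape and be trivial elsewhere. Then $(s_0,\mathrm{in}(\rho))$ is joined to $(s_1,1)$ if and only if $\rho\in L$. In that case they are joined by a computation with $O(m^{1+\varepsilon})$ steps and tape contents of length $O(m)$, where $m=|\rho|+1$.*

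## 4. Affine identities

In the usual group associated to an $S$-machine, each step is a conjugation, so a long computation produces a long conjugator. This section gives a presentation in which the steps are equalities.

Let $K$ be a direct product of finitely many finitely generated free groups, generated by the union of their bases. An element $\kappa\in K$ is identified with the concatenation of the reduced words of its coordinates.

**Definition 4.1** (Affine identity)**.** A map $\lambda:K\to K$ is *affine* if $\lambda(\kappa)=c\,h(\kappa)$ for some $c\in K$ and some endomorphism $h$, called its *linear part*. A *family* in a group $H$ is an arbitrary map $\beta:K\to H$. An *affine identity* is an equation
$$\beta_1(\lambda_1\kappa)^{\epsilon_1}\cdots\beta_\ell(\lambda_\ell\kappa)^{\epsilon_\ell}=1\tag{4.1}$$
valid for all $\kappa\in K$, where the $\beta_i$ are families, the $\lambda_i$ are affine, and $\epsilon_i=\pm1$.

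**Proposition 4.2.** *Suppose finitely many families in $H$ satisfy finitely many affine identities. Then there are a finitely presented group $P$, a group $H^+\ge H$, a homomorphism $\theta:P\to H^+$, and words $W_\beta(\kappa)$ in the generators of $P$, computable from $\kappa$, such that:*

*(a) $W_\beta(\kappa)$ has length $O(|\kappa|+1)$, and $\theta(W_\beta(\kappa))=\beta(\kappa)$;*

*(b) for each of the identities (4.1) and each $\kappa$, setting $m=|\kappa|+1$,*
$$W_{\beta_1}(\lambda_1\kappa)^{\epsilon_1}\cdots W_{\beta_\ell}(\lambda_\ell\kappa)^{\epsilon_\ell}\simeq_{O(m)}\varnothing$$
*at cost $O(m^2)$.*

*Proof.* Call a family *free* if its values are distinct and freely generate a free group.

**Step 1: Splitting the families.** Let $H_1$ be the free product of $H$ with the free group on new letters $\beta'(\kappa)$, one for each given family $\beta$ and each $\kappa\in K$. Put $\beta''(\kappa)=\beta'(\kappa)^{-1}\beta(\kappa)$. The families $\beta'$ are free. So are the families $\beta''$, because $\beta'(\kappa)\mapsto\beta''(\kappa)$ defines an automorphism of $H_1$ fixing $H$.

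Substituting $\beta=\beta'\beta''$ puts each identity in the form
$$b_1(\mu_1\kappa)^{\eta_1}\cdots b_{2\ell}(\mu_{2\ell}\kappa)^{\eta_{2\ell}}=1,$$
where each $b_i$ is some $\beta'$ or $\beta''$ and each $\mu_i$ is affine.

**Step 2: Coning off the identities.** For each identity, freely adjoin its own new letters $\omega(\kappa)$, $\kappa\in K$. Call the resulting group $H_2$. Define families
$$e_i(\kappa)=\omega(\kappa)\,b_1(\mu_1\kappa)^{\eta_1}\cdots b_i(\mu_i\kappa)^{\eta_i}.$$
The identity gives $e_{2\ell}=e_0$, so the indices can be read modulo $2\ell$. Each $i$ determines a *triangle* $T$ with three *sides* $e_{i-1},e_i,b_i$, and these satisfy
$$e_i(\kappa)=e_{i-1}(\kappa)\,b_i(\mu_i\kappa)^{\eta_i}.\tag{4.2}$$

For a side $q$, let $B_q$ be the subgroup generated by its values. Let $B_T$ be generated by the values of the three sides of $T$. The substitution $\omega(\kappa)\mapsto e_{i-1}(\kappa)$ defines an automorphism of $H_2$ fixing $H_1$. Hence every side is a free family, and $B_T$ is freely generated by the values of $e_{i-1}$ and $b_i$.

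Let $h_{T,q}$ be the identity for $q=e_{i-1},e_i$, and the linear part of $\mu_i$ for $q=b_i$. The formula
$$q(\kappa)\cdot g=q\big(\kappa\,h_{T,q}(g)\big)\qquad(g\in K)\tag{4.3}$$
for $q=e_{i-1},b_i$ permutes the basis of $B_T$. It therefore defines a right action of $K$ on $B_T$ by automorphisms. By (4.2), the formula also holds for $q=e_i$.

**Step 3: The overgroup.** For each side $q$, take a copy $K_q$ of $K$ acting on $B_q$ by $g_q\,q(\kappa)\,g_q^{-1}=q(g\kappa)$. Amalgamate all the groups $B_q\rtimes K_q$ with $H_2$, each along $B_q$, to obtain $H_3$.

Let $C_T\le H_3$ be generated by $B_T$ and the groups $K_q$ for the three sides $q$ of $T$. Since $B_q\le B_T\le H_2$, the normal form theorem shows that $C_T$ is the amalgam of $B_T$ with the three groups $B_q\rtimes K_q$.

Left and right multiplication in $K$ commute. So the action (4.3) extends to $C_T$, fixing each $K_q$ pointwise. Take a further copy $K_T$ of $K$, acting on $C_T$ by $g_T^{-1}\,y\,g_T=y\cdot g$. Amalgamate all the groups $C_T\rtimes K_T$ with $H_3$, each along $C_T$, to obtain $H^+$. Every step embeds the previous group, so $H\le H^+$.

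**Step 4: The presentation.** The generators of $P$ are a letter $z_q$ for each side, together with the generators of all the copies $K_q$ and $K_T$. Write $Z_q(\kappa)=\kappa_q z_q\kappa_q^{-1}$. The relations are:

1. the defining commutation relations of each copy of $K$;
2. the generators of $K_T$ commute with those of $K_q$, for each side $q$ of $T$;
3. $g_T^{-1}z_qg_T=Z_q(h_{T,q}(g))$, for each side $q$ of $T$ and each generator or inverse generator $g$ of $K$;
4. $z_{e_i}=z_{e_{i-1}}Z_{b_i}(\mu_i(1))^{\eta_i}$, for each triangle.

This is a finite list, and it holds in $H^+$ when $z_q$ is sent to $q(1)$. This defines $\theta$. Setting $W_\beta(\kappa)=Z_{\beta'}(\kappa)Z_{\beta''}(\kappa)$ gives (a).

**Step 5: The homotopies.** Fix $c\in K$ and a side $q$ of $T$. Relations 2 and 3 transform $\kappa_T^{-1}Z_q(c)\kappa_T$ into the conjugate of $z_q$ by the word $c\,h_{T,q}(\kappa)$ in $K_q$, one letter of $\kappa_T$ at a time. Each letter crosses a word of length $O(m)$. Relations 1 and free reductions then put the conjugating word into normal form without lengthening it. The process uses $O(m^2)$ relations and passes through words of length $O(m)$.

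Apply this to the three factors of relation 4 conjugated by $\kappa_T$. By (H2),
$$Z_{e_{i-1}}(\kappa)\,Z_{b_i}(\mu_i\kappa)^{\eta_i}\simeq_{O(m)}Z_{e_i}(\kappa)$$
at cost $O(m^2)$. If $w$ is the word in (b), then using this for $i=1,\dots,2\ell$ gives $Z_{e_0}(\kappa)w\simeq_{O(m)}Z_{e_0}(\kappa)$. Hence $w\simeq_{O(m)}\varnothing$ at cost $O(m^2)$. ∎

## 5. Emulating relations

Proposition 4.2 and Theorem 3.3 together handle any set of triangular relations that can be recognized quickly. No assumption is made on the word problem of $H$.

**Proposition 5.1.** *Let $\Sigma$ be a finite alphabet, let $(f_a)_{a\in\Sigma^*}$ be elements of a group $H$, and let $\varepsilon>0$. Let $\mathcal R\subseteq(\Sigma^*)^3$ be recognizable in linear time by a multi-tape Turing machine, and suppose that $f_a=f_{a'}f_{a''}$ for all $(a,a',a'')\in\mathcal R$. Then there are a finitely presented group $P$, a homomorphism $\theta:P\to H^+\ge H$, and words $X_a$, computable from $a$, such that:*

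*(a) $X_a$ has length $O(|a|+1)$, and $\theta(X_a)=f_a$;*

*(b) if $(a,a',a'')\in\mathcal R$ and $m=|a|+|a'|+|a''|+1$, then $X_a\simeq_{O(m)}X_{a'}X_{a''}$ at cost $O(m^{3+\varepsilon})$.*

*Proof.* Let $\Delta$ consist of three disjoint copies of $\Sigma$, and write $a^{(i)}$ for the $i$-th copy of a word $a$. Apply Theorem 3.3 to
$$L=\{a^{(1)}a'^{(2)}a''^{(3)}:(a,a',a'')\in\mathcal R\},$$
and put $K=F(\Delta)\times K_0$.

For $i=1,2,3$, let $h_i$ be the endomorphism of $F(\Delta)$ that sends the $i$-th copy of $\Sigma$ to the first copy and erases the other two. Define a family $\xi$ by $\xi(a^{(1)},1)=f_a$ for $a\in\Sigma^*$, with $\xi=1$ elsewhere. Put
$$D(\rho)=\xi(h_1\rho,1)^{-1}\,\xi(h_2\rho,1)\,\xi(h_3\rho,1).$$
Then $D(\rho)=1$ for $\rho\in L$. For each state $s$, define a family
$$\gamma_s(\rho,x)=\begin{cases}D(\rho)&\text{if }(s,x)\text{ is joined to }(s_0,\mathrm{in}(\rho)),\\ 1&\text{otherwise.}\end{cases}$$

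The following equations hold for all $(\rho,x)\in K$, with one equation (5.2) for each edge:
$$\xi(h_1\rho,1)^{-1}\,\xi(h_2\rho,1)\,\xi(h_3\rho,1)=\gamma_{s_0}(\rho,\mathrm{in}(\rho)),\tag{5.1}$$
$$\gamma_s\big(\rho,\ x_0\,p_I(x)\big)=\gamma_{s'}\big(\rho,\ lx_0r\cdot r^{-1}p_I(x)\,r\big),\tag{5.2}$$
$$\gamma_{s_1}(\rho,1)=1.\tag{5.3}$$
Equation (5.1) holds by definition. Equation (5.2) holds because the two configurations in (3.1) are joined. For (5.3), if $(s_1,1)$ is joined to the input configuration of $\rho$, then $\rho\in L$ and so $D(\rho)=1$.

Every argument in these equations is an affine function of $(\rho,x)$, so they are affine identities. Apply Proposition 4.2 and set $X_a=W_\xi(a^{(1)},1)$. This gives (a).

For (b), let $\rho\in L$ encode $(a,a',a'')$, and take the computation provided by Theorem 3.3. Identity (5.1) replaces $X_a^{-1}X_{a'}X_{a''}$ by $W_{\gamma_{s_0}}(\rho,\mathrm{in}(\rho))$. Each step $(s,x)\to(s',x')$ of the computation replaces the whole word $W_{\gamma_s}(\rho,x)$ by $W_{\gamma_{s'}}(\rho,x')$, using (5.2). Finally, (5.3) replaces the last word by $\varnothing$.

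These $O(m^{1+\varepsilon})$ homotopies are all based at $1$ and have indices of length $O(m)$. So each lies in $Z_{O(m)}$ and costs $O(m^2)$. ∎

## 6. Economical storage of words

Let $H$ be finitely presented. From now on, its generating set $Y$ is a ball whose radius is at least the length of every original relator. The relations are all the equalities $y=y'y''$ that hold among elements of $Y$. This is again a finite presentation, and passing to it changes areas by at most a constant factor and a linear term.

The set $Y$ is closed under inversion and contains a letter $o$ representing the identity, with relation $o=oo$. Every element of $H$ is represented by a non-empty positive word.

**Definition 6.1** (Programs)**.** A *program* is a triple $p=(d,k,v)$, where:

- $d$ assigns a non-empty word $d(y)\in Y^*$ to each $y\in Y$;
- $k$ is a non-negative integer;
- $v$ is a positive word over $Y\sqcup\{\tau,\bar\tau\}$.

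Its *size* is $|p|=1+\sum_y|d(y)|+k+|v|$. A *symbol* is a program or a letter of $Y$, and letters have size 1. Each program is the left side of exactly one of the following *rules*, whose right side is a pair of symbols:

$$\begin{aligned}
&\text{(P1)}&& (d,k,\varnothing)\to o\ \,o\qquad\text{and}\qquad (d,0,\tau v)\to o\ \,o,\\
&\text{(P2)}&& (d,0,yv)\to y\ \,(d,0,v),\\
&\text{(P3)}&& (d,k+1,yv)\to(d,k,d(y))\ \,(d,k+1,v),\\
&\text{(P4)}&& (d,k+1,\tau v)\to(d,k,v)\ \,o,\\
&\text{(P5)}&& (d,k,\bar\tau v)\to(d,k+1,v)\ \,o.
\end{aligned}$$

Informally, a program reads $v$ from left to right and applies the substitution $d$ to each letter $k$ times. The letters $\tau$ and $\bar\tau$ lower and raise the counter $k$. The substitution is not required to define an endomorphism of $H$.

Let $M=1+\max_y|d(y)|$, and let $|v|_{\bar\tau}$ count the occurrences of $\bar\tau$ in $v$. Put
$$\Phi(d,k,v)=Mk+|v|+M\,|v|_{\bar\tau}.$$

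**Lemma 6.2.** *Each program on the right side of a rule has a smaller value of $\Phi$ than the program on the left. So repeated application of the rules turns a program $p$ into a word over $Y$. Every symbol met in this process has size at most $2|p|$.*

*Proof.* The value of $\Phi$ drops by 1 in (P2), in (P5), and for the second symbol in (P3). It drops by $M+1$ in (P4). For the first symbol in (P3), $\Phi=Mk+|d(y)|<M(k+1)$.

Starting from $(d,k,v)$, the counter never exceeds $k+|v|$, and the third entry is always a suffix of $v$ or of some $d(y)$. This gives the bound on size. ∎

The element of $H$ represented by the resulting word is the *value* $[p]$. For a letter, put $[y]=y$. The *table* $\mathcal T$ consists of the triples $(s,s',s'')$ of symbols for which $s\to s's''$ is a rule or $s=s's''$ is a defining relation of $H$. Thus
$$[s]=[s'][s'']\qquad\text{for all }(s,s',s'')\in\mathcal T.\tag{6.1}$$

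Encode symbols as strings in the obvious way, with $k$ in unary, so that length is comparable to size. Membership in $\mathcal T$ is then decidable in linear time on a multi-tape Turing machine. Indeed, it requires only a bounded number of string comparisons and one look-up of a word $d(y)$.

## 7. Shadows

**Proposition 7.1.** *Let $H$ be as in Section 6, let $V$ be a universal finitely presented group, and let $\varepsilon>0$. There are an embedding $\sigma:H\to V$ and, for each symbol $s$, a word $X_s$ of length $O(|s|)$ representing $\sigma([s])$, such that in the Cayley complex of $V$:*

*(a) if $(s,s',s'')\in\mathcal T$ has total size $m$, then $X_s\simeq_{O(m)}X_{s'}X_{s''}$ at cost $O(m^{3+\varepsilon})$;*

*(b) if $p$ is a program with $[p]=1$, then $X_p\simeq_{O(|p|)}\varnothing$;*

*(c) if moreover $p=(d,0,w)$ with $w\in Y^*$, then the homotopy in (b) can be chosen of cost $O\big(|p|^{3+\varepsilon}(|p|+\mathrm{Area}_H(w))\big)$.*

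*Proof.* Use as indices the symbols $s$ and the pairs $(p,s)$, where $p$ is a program and $s$ is a symbol. Encode them as strings, and define elements of $H$ by
$$f_s=[s],\qquad f_{(p,s)}=\begin{cases}[s]&\text{if }[p]\ne1,\\ 1&\text{if }[p]=1.\end{cases}$$
Put $f_a=1$ for every string $a$ that is not a code. The elements $f_{(p,s)}$ with $p$ fixed form the *shadow* of $p$.

By (6.1), the following hold for every program $p$ and every $(s,s',s'')\in\mathcal T$:
$$f_s=f_{s'}f_{s''},\qquad f_{(p,s)}=f_{(p,s')}f_{(p,s'')},\qquad f_p=f_{(p,p)}f_o.\tag{7.1}$$
The elements themselves need not be computable, but the set of index triples occurring in (7.1) is recognizable in linear time. Proposition 5.1 therefore gives a finitely presented group $P$, a homomorphism $\theta:P\to H^+$, and words $X_s$ and $X_{(p,s)}$.

**The embedding.** Let $Q$ be the quotient of $P$ by the relations
$$X_{(p,s)}=1\qquad\text{for all symbols }s\text{ and all programs }p\text{ with }[p]=1.\tag{7.2}$$
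The set of such programs is recursively enumerable, so $Q$ is finitely generated and recursively presented. By the definition of $f_{(p,s)}$, the map $\theta$ factors through $Q$.

The table contains the defining relations of $H$, so $y\mapsto X_y$ defines a homomorphism $H\to Q$. Its composite with $\theta$ is the inclusion $H\to H^+$, so it is injective. Embed $Q$ in $V$, and let $\sigma:H\to Q\to V$ be the composite.

Rewrite all the words in the generators of $V$, keeping their names. By (H3), the estimates of Proposition 5.1 persist for all three kinds of relation in (7.1). This proves (a). Induction on $\Phi$ shows that $X_s$ represents $\sigma([s])$. The relation $o=oo$ gives $X_o\simeq_{O(1)}\varnothing$.

**The filling.** Suppose $[p]=1$ and put $m=|p|$. The third relation in (7.1) gives $X_p\simeq_{O(m)}X_{(p,p)}$.

By (7.2), every $X_{(p,s)}$ is a *closed* path in the Cayley graph of $V$. Consider any product, however long, of words $X_{(p,s)}^{\pm1}$ with $|s|\le2m$. Each factor starts and ends at the vertex $1$ and has length $O(m)$, so the whole path lies in $Z_{O(m)}$. By (H1) with $\ell=0$, the second relation in (7.1), for symbols of size at most $2m$, can be applied anywhere in such a product without leaving $Z_{O(m)}$.

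Expanding $p$ by the rules and using Lemma 6.2 now gives
$$X_{(p,p)}\simeq_{O(m)}X_{(p,y_1)}\cdots X_{(p,y_N)},$$
where $y_1\cdots y_N$ represents $[p]=1$. This last word is freely equal to a product of conjugates of relators $(y^{-1}y'y'')^{\pm1}$ of $H$.

Substitute $X_{(p,y)}$ for each letter $y$ in that free equality. Both sides become paths in $Z_{O(m)}$, and they are homotopic in its 1-skeleton. Each relator becomes a loop at $1$ which contracts in $Z_{O(m)}$, again by the second relation in (7.1). This proves (b).

In the situation of (c), the expansion uses $|w|+1$ rules and produces the word $woo$, of area at most $\mathrm{Area}_H(w)+2$. Each use of (7.1) costs $O(m^{3+\varepsilon})$, which gives the stated bound. ∎

*Proof of Theorem 1.2.* Take $\sigma$ from Proposition 7.1. At cost $O(n)$, replace the null word by a positive one, $w=y_1\cdots y_n$. Let $d(y)=y$ for all $y$, and let $p=(d,0,w)$. Then $|p|=O(n)$ and $[p]=1$.

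Apply part (a) to (P1) and then $n$ times to (P2), working from the right. This gives
$$X_{y_1}\cdots X_{y_n}\simeq_{O(n)}X_p$$
at cost $O(n^{4+\varepsilon})$. Parts (b) and (c) complete the proof. ∎

## 8. Proof of Theorem 1.1

Present $V$ as in Section 6, with generating set $Y$ and relations $R$. Apply Proposition 7.1 with $H=V$ to obtain an injective endomorphism $\sigma$. For each $y\in Y$, fix a non-empty positive word $d(y)$ representing $\sigma(y)$. Then
$$G=\langle Y,t\mid R,\ \ yt=t\,d(y)\ \ (y\in Y)\rangle.$$

Proposition 7.1 covers programs with every substitution, so in particular it covers this $d$, although $d$ was chosen after $\sigma$. From now on $d$ is fixed, and all homotopies take place in the Cayley complex of $G$. Parts (a) and (b) of Proposition 7.1 remain valid there by (H3). Also $d(y)\simeq_{O(1)}X_y$, since these finitely many pairs of words represent equal elements.

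For a word $v$ over $Y\sqcup\{\tau,\bar\tau\}$, let $\hat v$ be obtained by replacing $\tau$ with $t$ and $\bar\tau$ with $t^{-1}$. Let $e(v)$ be the exponent sum of $t$ in $\hat v$. Call $(d,k,v)$ *admissible* if $e(v')\le k$ for every prefix $v'$ of $v$. The programs on the right side of the rule for an admissible program are admissible, and $(d,0,\tau v)$ is never admissible.

**Lemma 8.1.** *There is a constant $C$ such that every admissible program $p=(d,k,v)$ satisfies*
$$\hat v\;t^{\,k+1-e(v)}\ \simeq_{C(\Phi(p)+1)}\ t^{\,k+1}X_p.$$

*Proof.* Induct on $\Phi(p)$. Let $p'$ and $p''$ denote the programs on the right side of the rule for $p$, in order. In the five cases below, $k$ and $v$ are as in the statement of that rule. The sign $\overset{*}{\simeq}$ marks a use of the inductive hypothesis.

(P1) For $p=(d,k,\varnothing)$:
$$t^{k+1}\simeq t^{k+1}X_oX_o\simeq t^{k+1}X_p.$$

(P2) For $p=(d,0,yv)$:
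$$y\,\hat v\,t^{1-e(v)}\overset{*}{\simeq}y\,t\,X_{p'}\simeq t\,d(y)\,X_{p'}\simeq t\,X_yX_{p'}\simeq t\,X_p.$$

(P3) For $p=(d,k+1,yv)$:
$$y\,\hat v\,t^{k+2-e(v)}\overset{*}{\simeq}y\,t^{k+2}X_{p''}\simeq t\,d(y)\,t^{k+1}X_{p''}\overset{*}{\simeq}t^{k+2}X_{p'}X_{p''}\simeq t^{k+2}X_p.$$

(P4) For $p=(d,k+1,\tau v)$:
$$t\,\hat v\,t^{k+1-e(v)}\overset{*}{\simeq}t^{k+2}X_{p'}\simeq t^{k+2}X_p.$$

(P5) For $p=(d,k,\bar\tau v)$:
$$t^{-1}\hat v\,t^{k+2-e(v)}\overset{*}{\simeq}t^{-1}t^{k+2}X_{p'}\simeq t^{k+1}X_p.$$

Since $d$ is fixed, $|p|=O(\Phi(p)+1)$, and every displayed word has length $O(\Phi(p)+1)$. Each unmarked step uses only Proposition 7.1(a), a defining relation, free reduction, or one of $d(y)\simeq X_y$ and $X_o\simeq\varnothing$. So there is a constant $C\ge1$, independent of $p$, such that all the displayed words and all the unmarked steps lie in $Z_{C(\Phi(p)+1)}$.

Each marked step is applied to a subword preceded by a *single letter*, and it concerns a program with $\Phi\le\Phi(p)-1$. By (H1) and the inductive hypothesis, it takes place within radius
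$$\max\big(C\Phi(p)+1,\ C(\Phi(p)+1)\big)=C(\Phi(p)+1).$$
This completes the induction. ∎

Now let $w$ be a null word of $G$ of length $n\ge1$. Replacing each $y^{-1}$ by the letter of $Y$ inverse to $y$ is a homotopy in $Z_{n+O(1)}$. So we may assume that $w=\hat v$ for a positive word $v$ of length $n$ over $Y\sqcup\{\tau,\bar\tau\}$. Since $w$ is null, $e(v)=0$.

The program $p=(d,n,v)$ is admissible, and both $|p|$ and $\Phi(p)$ are $O(n)$. Lemma 8.1 gives
$$w\,t^{n+1}\simeq_{O(n)}t^{n+1}X_p.$$
In particular, $X_p$ is trivial in $G$. It represents $\sigma([p])$, the group $V$ embeds in $G$, and $\sigma$ is injective. Hence $[p]=1$.

By Proposition 7.1(b), $X_p\simeq_{O(n)}\varnothing$. Therefore $w\,t^{n+1}\simeq_{O(n)}t^{n+1}$, and so $w\simeq_{O(n)}\varnothing$. Thus $w$ bounds a van Kampen diagram of extrinsic diameter $O(n)$. ∎
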